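# Global Stability of Signal Propagation in Feedforward Networks of Standard Model Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central pattern generator (CPG) can send a periodic signal along a feedforward chain of neurons. Stewart and Wood found numerically, at eleven parameter sets, that this signal is transversely Floquet stable for FitzHugh–Nagumo, Morris–Lecar, Hindmarsh–Rose and Hodgkin–Huxley neurons. We prove two theorems that go beyond these observations. First, for their FitzHugh–Nagumo neuron with small applied current, the chain synchronizes with the CPG from every initial state. This holds for any network with total input weight at most $0.8$ at each node, and for any CPG dynamic. The proof rests on a rigorous form of 'transverse stability on average'. Second, for each of the four models and all values of its intrinsic parameters, an open set of currents and coupling strengths gives a Floquet stable traveling wave that attracts every initial state of the chain.

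## 1 Introduction

This paper builds on the work of Stewart and Wood [1, 2] on *feedforward lifts*. In such a network a small CPG drives an acyclic network, the *chain*, each of whose nodes can synchronize with a node of the CPG. Their running example is the ring $1\to2\to3\to1$ followed by $3\to4\to5\to\cdots$. The ring can oscillate with period $T$ and a phase shift of $\pm T/3$ between successive nodes. We call this a *$T/3$ wave*. The chain copies it as a traveling wave.

The copy is useful only if it is stable. In [1] this question is reduced to the *transverse Floquet multipliers* of the CPG orbit, and in [2] these are computed numerically for four standard neuron models. Three issues remain. The evidence is numerical and confined to a few parameter values. The stability is local. The proposed explanation, that attraction outweighs repulsion on average, is not made rigorous for nodes of dimension greater than one.

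### 1.1 Stability

We use the voltage coupling of [2]: node $i$ has applied current $I_i$, and $\sum_j c_{ij}V_j$ is added to $\dot V_i$. In the ring and its lifts, every node has the same current $I$ and one input of weight $c$.

**Theorem 1.1.** *Let all nodes be FitzHugh–Nagumo neurons (3.1) with $a=0.05$, $b=2.5$, $\gamma=0.3$.*

*(a) Consider any finite feedforward lift with $|I_i|\le0.1$ and $\sum_j|c_{ij}|\le0.8$ for all $i$. Along every trajectory, each chain node converges exponentially to the CPG node of the same color. Moreover, every periodic orbit of the CPG is transversely Floquet stable.*

*(b) For the 3-node ring with $I=2$, $c=-0.4$, every $T/3$ wave is transversely Floquet stable.*

This covers all four FitzHugh–Nagumo parameter sets of [2], namely $(I,c)=(0,0.4)$, $(0,-0.6)$, $(0,-0.8)$ and $(2,-0.4)$. In (a) the CPG may have any topology, weights of both signs, and periodic or chaotic dynamics. Theorem 3.3 gives an explicit test for other parameter values.

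We call the parameters other than $I$ and $c$ *intrinsic*. They are subject only to the sign conditions stated with each model.

**Theorem 1.2.** *Choose any of the four models and any values of its intrinsic parameters. There is a nonempty open set of pairs $(I,c)$ for which:*

*(a) The 3-node ring has a Floquet stable $T/3$ wave $A$.*

*(b) In every feedforward lift, the lifted orbit is Floquet stable.*

*(c) The basin of the lifted orbit is the product of the basin of $A$ and the entire state space of the chain.*

*For FitzHugh–Nagumo and Hindmarsh–Rose neurons this set contains, for every $I$, all sufficiently negative $c$.*

Theorem 1.1 is not perturbative, whereas Theorem 1.2 is. For Morris–Lecar and Hodgkin–Huxley neurons, the waves we construct are small oscillations about a strongly depolarized level, not spike trains.

### 1.2 Earlier Work

The closest rigorous results come from contraction theory [6]. Bin, Cecconi and Marconi [3] characterize average contraction of driven FitzHugh–Nagumo neurons by an integral along pairs of trajectories, and give a sufficient dwell-time condition. Fu and Pillai [5] use time averages of matrix measures in a constant metric. Such conditions are hypotheses on trajectories. The hypotheses of Theorem 1.1(a) involve only the coefficients of the ODE.

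Contraction of Hodgkin–Huxley neurons under sparse impulses is proved in [4], assuming a globally attracting rest state. Periodically kicked FitzHugh–Nagumo chains are analyzed in [13]. Rotating waves in FitzHugh–Nagumo rings are studied in [14], with numerically computed multipliers.

We borrow several ideas. Bounding growth rates with auxiliary functions whose derivatives average to zero is an established method [7, 8], as is obtaining uniform estimates from invariant measures [15]. Section 4 uses Muldowney's compound matrix criterion [9], for a ring of the type studied in [10]. Section 5 computes the direction of a Hopf bifurcation by harmonic balance, as in [12].

### 1.3 Summary of Paper

Section 2 fixes terminology. Section 3 proves the averaging inequality and Theorem 1.1. Section 4 proves Theorem 1.2 for the two polynomial models, and Section 5 proves it for the two conductance-based models. Section 6 treats chains whose couplings differ from those of the CPG, and Section 7 concludes. Notation is local to each section. No simulations are used: all decimals come from evaluating explicit formulas.

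## 2 Summary of Network Dynamics Formalism

We consider finite networks divided into a CPG and a chain. No arrow runs from the chain to the CPG. The chain nodes can be ordered so that each receives inputs only from the CPG and from earlier chain nodes.

Such a network is a *feedforward lift* if each chain node has the *color* of one CPG node, and nodes of the same color have the same equations and matching inputs from each color. Copying the state of each CPG node to all nodes of its color then turns a CPG solution into a solution of the whole network, called its *lift*.

Write the equation of a node as $\dot x=f(x,u)$, where $u$ collects its inputs. Its *transverse equation* along a trajectory is
$$\dot y=\mathrm D_xf(x(t),u(t))\,y .$$
A periodic orbit of the CPG is *transversely Floquet stable* if, at every node, all multipliers of this equation lie inside the unit circle. We use the following result.

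**Theorem 2.1** ([1, Theorem 4.4]). *A lifted periodic orbit is Floquet stable if the CPG orbit is both Floquet stable and transversely Floquet stable.*

## 3 FitzHugh–Nagumo Model

The equations of a node are
$$\dot V=G(V)-W+u,\qquad \dot W=bV-\gamma W,\qquad G(V)=V(a-V)(V-1),\tag{3.1}$$
with $0<a<1$ and $b,\gamma>0$. At node $i$ the input is $u=I_i+\sum_jc_{ij}V_j$. Put
$$V_*=\frac{1+a}3,\qquad p=\frac{1-a+a^2}3,\qquad X=V-V_* .$$
Then $G(V)=G(V_*)+pX-X^3$, and the transverse equation is
$$\dot v=(p-3X^2)v-w,\qquad \dot w=bv-\gamma w.\tag{3.2}$$

For the neuron of Theorem 1.1, $p-\gamma=0.0175>0$. A constant input that holds $V$ at $V_*$ therefore produces an unstable equilibrium. So this neuron is not contracting for all inputs, and a proof must use information about the inputs that the network supplies.

### 3.1 Transverse Stability on Average

Let $\delta=(p+\gamma)/2$, and assume throughout this section that $\omega^2=b-\delta^2>0$. For $0<\kappa<1$ define
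$$\alpha=3\kappa-\frac{3\delta^2}{2\omega^2(1-\kappa)},\qquad \beta=\frac{9\kappa^2}{16\delta},\qquad \eta=\frac{3\kappa^2}{2\omega^2(1-\kappa)},$$
$$\rho=p-\gamma-\alpha X^2+\beta X^4+\eta\dot X^2 .$$

**Theorem 3.1.** *There is a constant $K$, depending only on $a,b,\gamma,\kappa$, such that for every $C^1$ signal $X(t)$ the solutions of (3.2) satisfy*
$$|(v,w)(t)|^2\le K\,|(v,w)(t_0)|^2\exp\int_{t_0}^t\rho\qquad(t\ge t_0).$$
*In particular, if $X$ is periodic then every transverse Floquet exponent has real part at most half the mean of $\rho$.*

*Proof.* We use a norm that depends on the signal. Let
$$\epsilon=p-\gamma,\qquad q=3X^2,\qquad h=\min(\kappa q/2,\,2\delta),\qquad f=\delta q-h(q-h),$$
and set $y_1=\omega w$, $y_2=bv-(\delta-h)w$. The function $h(t)$ is locally Lipschitz, and almost everywhere
$$\dot y_1=\Big(\frac\epsilon2-h\Big)y_1+\omega y_2,\qquad \dot y_2=-\Big(\omega+\frac{f-\dot h}{\omega}\Big)y_1+\Big(\frac\epsilon2+h-q\Big)y_2 .$$
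Hence
$$\frac{d}{dt}|y|^2=(\epsilon-2h)|y|^2-2(q-2h)y_2^2-\frac2\omega(f-\dot h)y_1y_2 .$$
Where $q>0$, completing the square in $y_2$ gives
$$\frac d{dt}\log|y|^2\le\epsilon-2h+\frac{f^2+\dot h^2-2f\dot h}{2\omega^2(q-2h)}.\tag{3.3}$$
Where $q=0$ we have $h=f=\dot h=0$, and the bound is $\epsilon$.

Suppose that $0<\kappa q<4\delta$. Then $q-2h=(1-\kappa)q$ and $\dot h^2=3\kappa^2q\dot X^2$. Also $f=q[\delta-(1-\kappa/2)h]$, so $|f|\le\delta q$.

Suppose instead that $\kappa q\ge4\delta$. Then $\dot h=0$ almost everywhere, and $f=-\delta(q-2h)$.

In both cases
$$\frac{f^2+\dot h^2}{q-2h}\le\frac{\delta^2q+3\kappa^2\dot X^2}{1-\kappa},$$
and the cross term in (3.3) is the time derivative of the bounded function
$$\Theta=\frac{(2-\kappa)h^2/4-\delta h}{\omega^2(1-\kappa)} .$$
Finally, $2h=\min(\kappa q,4\delta)\ge\kappa q-\kappa^2q^2/(16\delta)$. Therefore
$$\frac d{dt}\big(\log|y|^2-\Theta\big)\le\rho .$$
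Since $0\le h\le2\delta$, the norms $|y|$ and $|(v,w)|$ are uniformly equivalent. Integration completes the proof. ∎

### 3.2 Moments of the Signal

The averages that enter $\rho$ can be estimated without solving the ODE. Let $\langle\cdot\rangle$ denote the mean with respect to a compactly supported invariant probability measure of the network. An example is the time average over a periodic orbit. The time derivative of any smooth function of the state then has mean zero.

For one node, write
$$m=\langle X\rangle,\qquad s=\operatorname{Var}X,\qquad k=\operatorname{Cov}(X^3,X),$$
$$e=\langle X^3\rangle-m^3,\qquad d=\langle\dot X^2\rangle,\qquad \sigma^2=\operatorname{Var}u .$$

**Lemma 3.2.** *With $\bar V=\langle V\rangle$:*

*(a)* $\ (b/\gamma)\bar V-G(\bar V)=\langle u\rangle-e$.

*(b)* $\ d\le bs+\sigma\sqrt d$.

*(c)* $\ k\le ps+\operatorname{Cov}(u,X)-\dfrac{b\gamma s^2}{\gamma^2s+d}$, *where the last term is zero if $s=0$.*

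*(d)* $\ k\ge s^2$, $\ e^2\le4sk$, *and* $\langle X^4\rangle=m^4+k+me$.

*Proof.* Averaging (3.1) gives (a).

Taking the covariance of the $W$ equation with $W$ gives $\operatorname{Cov}(X,W)=(\gamma/b)\operatorname{Var}W\ge0$. Now multiply the $V$ equation by $\dot X$ and use $\langle W\dot X\rangle=-\langle\dot WX\rangle$. This gives
$$d=bs-\gamma\operatorname{Cov}(X,W)+\operatorname{Cov}(u,\dot X),$$
which implies (b).

The covariance of the $V$ equation with $X$ is
$$k=ps+\operatorname{Cov}(u,X)-(\gamma/b)\operatorname{Var}W .$$
Moreover,
$$bs=\operatorname{Cov}(\dot W+\gamma W,X)=\operatorname{Cov}(W,\gamma X-\dot X)\le\sqrt{(\gamma^2s+d)\operatorname{Var}W}.$$
Together these give (c).

For (d), put $\tilde X=X-m$. Then
$$k=\langle\tilde X^2(X^2+mX+m^2)\rangle,\qquad e=\langle\tilde X^2(X+2m)\rangle .$$
Since $X^2+mX+m^2\ge(\tilde X+\frac32m)^2$, we have $k\ge\langle\tilde X(\tilde X+\frac32m)\rangle^2=s^2$. Since $(X+2m)^2\le4(X^2+mX+m^2)$, the Cauchy–Schwarz inequality gives $e^2\le4sk$. The last identity follows from the definitions. ∎

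### 3.3 Arbitrary Networks

Suppose that $|I_i|\le I_0$ and $\sum_j|c_{ij}|\le c_0$ for all $i$. Define, in order,
$$\Omega=\frac{c_0}2+\sqrt{b+\frac{c_0^2}4},\qquad P=\max\Big(0,\ p+c_0-\frac{b\gamma}{\gamma^2+\Omega^2}\Big),\qquad D=\frac b\gamma-\frac{(1-a)^2}4,$$
$$U=\frac{I_0+2P\sqrt{p+c_0}}{D-c_0},\qquad \mu=V_*-\frac{I_0+c_0U}D,\qquad \alpha'=\alpha-\beta(V_*+U)^2,$$
$$\nu=\frac{2\alpha'\mu}D+\beta(V_*+U),\qquad \beta'=\beta+\frac\nu2,\qquad S=\alpha-2\nu-2b\eta-p\beta',$$
$$\Lambda=p-\gamma-\alpha'\mu^2+c_0^2P\Big(\eta+\frac{\beta'^2}{4S}\Big).$$
None of these constants depends on the size or topology of the network.

**Theorem 3.3.** *Assume that $D>c_0$, that $\mu,\alpha',S>0$, and that $\Lambda<0$. Then:*

*(a) $\langle\rho\rangle\le\Lambda$ at every node, for every compactly supported invariant measure. In particular, every periodic orbit of the CPG is transversely Floquet stable.*

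*(b) Any two solutions with the same initial state on the CPG differ by $O(\mathrm e^{-\lambda t})$, for every $\lambda<|\Lambda|/2$.*

*Proof.* (a) We first bound the moments of all nodes. At a node of largest variance, $\sigma\le c_0\sqrt s$. Lemma 3.2(b) then gives $d\le\Omega^2s$, and parts (c) and (d) give $s^2\le k\le Ps$. Hence at every node
$$s\le P,\qquad\sigma^2\le c_0^2P,\qquad k\le ps+\sigma\sqrt s\le(p+c_0)P,\qquad|e|\le2P\sqrt{p+c_0}.$$

Since $(a-V)(V-1)\le(1-a)^2/4$, Lemma 3.2(a) gives
$$D|\bar V_i|\le I_0+c_0\max_j|\bar V_j|+|e_i| .$$
So $\max_j|\bar V_j|\le U$, and at every node
$$\mu-|e|/D\le|m|\le V_*+U .$$
In particular $m^2\ge2\mu|m|-\mu^2\ge\mu^2-2\mu|e|/D$. By Lemma 3.2(d),
$$\begin{aligned}
\langle\rho\rangle&=p-\gamma-\alpha(m^2+s)+\beta(m^4+k+me)+\eta d\\
&\le p-\gamma-\alpha'\mu^2-\alpha s+\nu|e|+\beta k+\eta d .
\end{aligned}$$
Lemma 3.2 also gives $|e|\le2s+k/2$, $\ d\le2bs+\sigma^2$ and $k\le ps+\sigma\sqrt s$. Substituting these,
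$$\langle\rho\rangle\le p-\gamma-\alpha'\mu^2+\eta\sigma^2-Ss+\beta'\sigma\sqrt s .$$
Maximizing over $\sqrt s$ gives $\langle\rho\rangle\le\Lambda$. The statement about periodic orbits follows from Theorem 3.1.

(b) The function $\sum_i(V_i^2+W_i^2/b)$ decreases outside a bounded set. So the segment joining the two initial states lies in a compact forward-invariant set $B$.

Fix $\Lambda'\in(\Lambda,0)$. We claim that there is a constant $K'$ such that
$$\int_{t_0}^t\rho\le K'+\Lambda'(t-t_0)$$
at every node, along every trajectory in $B$. If not, there are arbitrarily long orbit segments on which the mean of $\rho$ at some fixed node exceeds $\Lambda'$. A weak limit of their empirical measures is invariant and has $\langle\rho\rangle\ge\Lambda'$, contradicting (a).

By Theorem 3.1, the solution operators of all transverse equations in $B$ are therefore bounded by a constant times $\mathrm e^{\Lambda'(t-t_0)/2}$.

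The variational equation for the initial state of the chain is block triangular. Its diagonal blocks are transverse equations, and its other blocks are constant. If the chain has $N$ nodes, variation of constants shows that its solution operator is $O((1+t)^N\mathrm e^{\Lambda't/2})$, uniformly on $B$. Integrating this bound along the segment joining the initial states proves (b). ∎

### 3.4 Proof of Theorem 1.1

Here $V_*=0.35$, $p=0.3175$, $\delta=0.30875$ and $\omega^2=2.40467\ldots$

*(a)* Take $c_0=0.8$, $I_0=0.1$ and $\kappa=1/6$. To four decimal places:

| $\alpha$ | $\beta$ | $\eta$ | $\Omega^2$ | $P$ | $D$ |
|---|---|---|---|---|---|
| 0.4286 | 0.0506 | 0.0208 | 4.1248 | 0.9396 | 8.1077 |

| $U$ | $\mu$ | $\alpha'$ | $\nu$ | $\beta'$ | $S$ |
|---|---|---|---|---|---|
| 0.2855 | 0.3095 | 0.4082 | 0.0633 | 0.0823 | 0.1719 |

Thus $\Lambda<0.0175-0.0390+0.0185=-0.003$, and Theorem 3.3 applies. To obtain synchronization, compare an arbitrary solution with the lift of its own CPG component.

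*(b)* On a $T/3$ wave all three nodes have the same moments, and $\sigma=0.4\sqrt s$. Since $\operatorname{Var}(V_1+V_2+V_3)\ge0$, the covariance of two distinct nodes is at least $-s/2$. Hence $\operatorname{Cov}(u,X)\le0.2s$. Lemma 3.2(b)–(d) now gives, in turn,
$$d\le3.218s,\qquad k\le0.291s,\qquad s\le0.291,\qquad|e|\le1.08s .$$

Lemma 3.2(a) becomes
$$(8.41583\ldots)\,m+m^3=-0.98841\ldots-e .$$
For $e=0$ the root lies in $(-0.118,-0.117)$. Therefore
$$0.117-0.129s\le|m|\le0.156,\qquad m^2\ge0.01368-0.0302s .$$

Take $\kappa=1/2$, so that $\alpha>1.381$, $\beta<0.456$ and $\eta<0.312$. Then
$$\begin{aligned}
\langle\rho\rangle&\le0.0175-1.36m^2-\big[1.381-0.456(0.291+0.156\cdot1.08)-0.312\cdot3.218\big]s\\
&\le-0.001-0.12s .
\end{aligned}$$
Theorem 3.1 completes the proof. ∎

## 4 Hindmarsh–Rose Model

A Hindmarsh–Rose neuron has equations
$$\dot V=-a_3V^3+a_2V^2+y_1-y_2+I,\qquad\dot y_1=d_0-d_2V^2-y_1,\qquad\dot y_2=r[s(V-V_R)-y_2],$$
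with $a_3,r>0$. This model and the FitzHugh–Nagumo model both have the form
$$\dot V=-a_3V^3+a_2V^2+a_1V+\ell\cdot y+I,\qquad\dot y=\pi(V)-\Gamma y ,$$
where $\pi$ is a polynomial of degree at most 2 and $\Gamma$ is a positive diagonal matrix. We treat them together.

Put $c=-\theta^{-2}$, $X=\theta\sqrt{a_3}\,V$ and $Y=\theta^2y$, and use $t/\theta^2$ as time. The ring becomes
$$\dot X_i=-X_i^3-X_{i-1}+\theta F(X_i,Y_i,\theta),\qquad\dot Y_i=\theta^2\big(H(X_i,\theta)-\Gamma Y_i\big),\tag{4.1}$$
with indices modulo 3. Here $F$ and $H$ are polynomials. For $\theta\le1$ they satisfy $|F|\le K(1+X^2+|Y|)$ and $|H|\le K(1+X^2)$. Throughout this section $K$ denotes constants independent of $\theta$, and all estimates are locally uniform in $I$.

### 4.1 The Limiting Ring

**Lemma 4.1.** *The ring $\dot X_i=-X_i^3-X_{i-1}$ has a Floquet stable $T/3$ wave in the cube $|X_i|\le1$.*

*Proof. Existence.* The cube is forward invariant. In coordinates $(x,y,z)=(X_1,X_2,-X_3)$ the equations are
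$$\dot x=z-x^3,\qquad\dot y=-x-y^3,\qquad\dot z=y-z^3 .$$
They have the symmetry $R(x,y,z)=(-y,z,x)$ of order 6, whose square cyclically permutes the $X_i$. Let $Q=\sum_i(X_i-X_{i-1})^2$. For small $Q_0>0$ define
$$\mathcal K=\Big\{0\le x,y,z\le1,\quad\tfrac23z\le x+y\le\tfrac32z,\quad Q\ge Q_0\Big\}.$$
On $\mathcal K$ both $z$ and $x+y$ are bounded away from zero. The flow points strictly inward on the following four faces.

- On $x=0$ we have $\dot x=z>0$.
- On $Q=Q_0$ we have $\dot Q=Q+O(Q^2)>0$. This uses $Q\ge x^2+y^2+z^2$ on $\mathcal K$.
- On $x+y=\frac23z$, the derivative of $x+y-\frac23z$ is at least $\frac13z+(\frac23-\frac8{27})z^3>0$.
- On $x+y=\frac32z$, put $y=\xi z$. The derivative of $x+y-\frac32z$ is
$$z^3\Big(-\tfrac{15}8+\tfrac{27}4\xi-\tfrac92\xi^2\Big)-\tfrac z2(1+\xi)\le z^3\Big(-\tfrac{19}8+\tfrac{25}4\xi-\tfrac92\xi^2\Big)<0,$$
since the last quadratic has negative discriminant.

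Also, $\dot y$ is negative and bounded away from zero on $\mathcal K$. So a trajectory starting in $\Sigma=\mathcal K\cap\{x=0\}$ remains in $\mathcal K$ until it crosses $y=0$ transversally, at some time $t_1$.

The symmetry $R$ maps $\mathcal K\cap\{y=0\}$ into $\Sigma$. Hence $X(0)\mapsto RX(t_1)$ is a continuous map of $\Sigma$ into itself. Since $\Sigma$ is a topological disc, Brouwer's theorem gives a fixed point. Its orbit visits the six images of $\mathcal K$ in turn, has period $T=6t_1$, and is a $T/3$ wave.

*Stability.* Let $J$ be the Jacobian along this orbit. The cross product of two solutions of the variational equation satisfies
$$\dot Z=\mathcal AZ,\qquad(\mathcal AZ)_j=-3(X_{j+1}^2+X_{j+2}^2)Z_j+Z_{j+1},$$
where $\mathcal A=(\operatorname{tr}J)\,\mathrm{Id}-J^{\mathsf T}$. The eigenvalues of its monodromy matrix $\Phi$ are the pairwise products of the Floquet multipliers $1,\mu_2,\mu_3$. It is therefore enough to show that $\Phi$ has spectral radius less than 1. The off-diagonal entries of $\mathcal A$ are nonnegative, so its solution operators have nonnegative entries.

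Consider the periodic vector $Z=\dot X\times X$. Since $\dot X=JX+2(X_1^3,X_2^3,X_3^3)$,
$$\dot Z=\mathcal AZ+2\mathcal F,\qquad\mathcal F_j=X_{j+1}^4-X_{j+2}^3X_j .$$
On $\mathcal K$,
$$\mathcal F=\big(y^4+z^3x,\ \ z^4-x^3y,\ \ x^4+y^3z\big).$$
All three entries are positive, because $x^3y\le\frac{27}{256}(x+y)^4<z^4$. The symmetry $R$ permutes the entries, so $\mathcal F$ is positive on the whole orbit.

At the initial point in $\Sigma$,
$$Z(0)=\big(y(y-z^3+y^2z),\ z^2,\ yz\big).$$
This vector is positive, because $y-z^3+y^2z\ge\frac23z-\frac59z^3>0$.

Variation of constants now gives $Z(0)=Z(T)>\Phi Z(0)$ in every component. So $\Phi$ is a strict contraction in the maximum norm with weights $Z(0)$. ∎

### 4.2 CPG and Transverse Floquet Multipliers

Choose a local section to the orbit of Lemma 4.1, with coordinate $\xi$, return map $\mathcal P$ and fixed point $\xi_0$. The return map of (4.1) has the form
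$$(\xi,Y)\mapsto\big(\mathcal P(\xi)+\theta\mathcal R_1,\ Y+\theta^2\mathcal R_2\big),$$
where $\mathcal R_1,\mathcal R_2$ are smooth in $(\xi,Y,\theta)$. At $\theta=0$, the components of $\mathcal R_2$ are the integrals of $H(X_i,0)-\Gamma Y_i$ over one return.

Fixed points are the solutions of $\mathcal P(\xi)+\theta\mathcal R_1=\xi$ and $\mathcal R_2=0$. At $\theta=0$ there is a solution $(\xi_0,Y^0)$, with $Y^0$ the same at all three nodes. Its Jacobian is block triangular, with invertible diagonal blocks $\mathrm D\mathcal P-\mathrm{Id}$ and $-T\Gamma$. The implicit function theorem gives a locally unique periodic orbit for small $\theta$. By uniqueness it inherits the cyclic symmetry, so it is a $T/3$ wave.

The linearized return map and the transverse monodromy matrix both have the form
$$\begin{pmatrix}M+O(\theta)&O(\theta)\\O(\theta^2)&\mathrm{Id}-\theta^2T\Gamma+O(\theta^3)\end{pmatrix}.$$
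In the first case $M=\mathrm D\mathcal P(\xi_0)$. In the second, $M=\exp(-3\int_0^TX_i^2)$. In both cases we can choose a norm in which $\|M\|<1$.

Now use the norm $|\xi|+L|Y|/\theta$, and let $\gamma_0$ be the least diagonal entry of $\Gamma$. The matrix has norm at most
$$\max\big(\|M\|+K(1+L)\theta,\ \ 1-\theta^2(T\gamma_0-K/L)+K\theta^3\big).$$
This is less than 1 if $L$ is large and then $\theta$ is small. With Theorem 2.1, this proves Theorem 1.2(a) and (b) for these two models.

### 4.3 Global Attraction

A CPG solution in the basin of the wave converges to a time translate of it. We work along the chain by induction. Suppose that the input to a node $(X,Y)$ converges to the input of the corresponding node $(X^*,Y^*)$ of that translate.

We first bound the node. Variation of constants gives
$$|Y(t)|\le|Y(0)|+K\Big(1+\sup_{[0,t]}X^2\Big).$$
The cubic term then prevents $|X|$ from attaining arbitrarily large running maxima, so the solution is bounded. Let $l=\limsup|X|$. Then $\limsup|Y|\le K(1+l^2)$ and $l^3\le2+K\theta(1+l^2)$. Hence $l\le2$ for small $\theta$, whatever the initial state.

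For large $t$, the differences from the wave therefore satisfy
$$\frac d{dt}\Delta X=-(X^2+XX^*+X^{*2})\Delta X+O(\theta)(|\Delta X|+|\Delta Y|)+o(1),$$
$$\frac d{dt}\Delta Y=\theta^2\big(-\Gamma\Delta Y+O(|\Delta X|)\big).$$
The damping coefficient in the first equation is at least $\frac34X^{*2}$, whose mean is bounded below independently of $\theta$. Thus
$$\limsup|\Delta X|\le K\theta\limsup(|\Delta X|+|\Delta Y|),\qquad\limsup|\Delta Y|\le K\limsup|\Delta X| .$$
For small $\theta$ both upper limits vanish. This proves Theorem 1.2(c) for these two models. ∎

## 5 Morris–Lecar and Hodgkin–Huxley Models

Let $x$ be the voltage, with depolarization positive. For Hodgkin–Huxley neurons this reverses the signs of the voltage, current and reversal potentials in [2], and leaves $c$ unchanged. Capacitances and conductances are positive, reversal potentials are arbitrary, and gating variables lie in $[0,1]$.

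The Morris–Lecar equations are
$$C\dot x=I-g_L(x-x_L)-g_{Ca}M(x)(x-x_{Ca})-g_KW(x-x_K),\qquad T_W(x)\dot W=W_\infty(x)-W,$$
where $v_2,v_4,T_0>0$ and
$$1-M=\frac1{1+\mathrm e^{2(x-v_1)/v_2}},\qquad1-W_\infty=\frac1{1+\mathrm e^{2(x-v_3)/v_4}},\qquad T_W=T_0\operatorname{sech}\frac{x-v_3}{2v_4}.$$

The Hodgkin–Huxley voltage equation is
$$C\dot x=I-g_L(x-x_L)-g_Kn^4(x-x_K)-g_{Na}m^3h(x-x_{Na}).$$
Here $\dot n=\alpha_n(1-n)-\beta_nn$, and similarly for $m$ and $h$, with
$$\alpha_n=\frac{0.01(x-10)}{1-\mathrm e^{(10-x)/10}},\qquad\alpha_m=\frac{0.1(x-25)}{1-\mathrm e^{(25-x)/10}},\qquad\alpha_h=0.07\mathrm e^{-x/20},$$
$$\beta_n=0.125\mathrm e^{-x/80},\qquad\beta_m=4\mathrm e^{-x/18},\qquad\beta_h=\frac1{1+\mathrm e^{(30-x)/10}} .$$

### 5.1 Strong Depolarization

Use the gating variable $z_1=1-W$ in the first model, and $(z_1,z_2,z_3)=(1-n,1-m,h)$ in the second. Each satisfies an equation
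$$\tau_j(x)\dot z_j=\bar z_j(x)-z_j .$$
As $x\to\infty$, the functions $\bar z_j$ and $\bar z_j'$ decay exponentially, while $\tau_j$ and $\tau_j'$ are bounded. All the $\tau_j$ tend to 0, except $\tau_3\to1$.

Fix a large $x_0$. For each $c$, choose $I$ so that the ring has an equilibrium with all voltages equal to $x_0$. Put $v=x-x_0$ and $y_j=z_j/\bar z_j(x_0)$. The ring becomes
$$\begin{aligned}
\dot v_i&=-gv_i+cv_{i-1}+\epsilon\,[N(v_i,y_i)-N(0,\mathbf 1)],\\
\tau_j(x_0)\,\dot y_{ij}&=\varrho_j(v_i)\,(\phi_j(v_i)-y_{ij}),
\end{aligned}\tag{5.1}$$
where $\varrho_j(v)=\tau_j(x_0)/\tau_j(x_0+v)$ and $\phi_j(v)=\bar z_j(x_0+v)/\bar z_j(x_0)$. The remaining terms are as follows.

*Morris–Lecar.* Here $g=(g_L+g_{Ca}+g_K)/C$ and
$$C\epsilon N=g_{Ca}(1-M(x))(x-x_{Ca})+g_Kz_1(x-x_K),$$
with $\epsilon>0$ fixed by $N(0,1)=1$. As $x_0\to\infty$ we have $\phi_1\to\mathrm e^{-2v/v_4}$ and $N\to\vartheta\mathrm e^{-2v/v_2}+(1-\vartheta)y_1$, for some $\vartheta\in[0,1]$.

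*Hodgkin–Huxley.* Here $g=(g_L+g_K)/C$ and
$$C\epsilon N=g_K(1-n^4)(x-x_K)-g_{Na}m^3h(x-x_{Na}),$$
with $C\epsilon=4g_Kx_0\bar z_1(x_0)\sim50g_K\mathrm e^{-x_0/80}$. The sodium term is $O(x_0\mathrm e^{-x_0/20})=o(\epsilon)$. Hence $\phi_1\to\mathrm e^{-v/80}$ and $N\to y_1$.

In both models $\epsilon\to0$, and $N,\varrho_j,\phi_j$ converge with their derivatives on compact sets. The limit of $N$ involves only the gate $y_1$, whose time constant tends to zero. Substituting $y_1=\lim\phi_1(v)$ into this limit gives a function $N_\infty(v)$ that is a convex combination of decreasing exponentials. Therefore
$$N_\infty'''(0)<0.\tag{5.2}$$

### 5.2 CPG and Transverse Floquet Multipliers

We use the Hopf theorem in the following form [11]. Suppose that a simple pair of eigenvalues $\lambda(c),\bar\lambda(c)$ crosses the imaginary axis with nonzero speed at $c=c_H$, and that all other eigenvalues have negative real part. Then there is a locally unique branch of periodic orbits of amplitude $r$, with $c=c_H+c_2r^2+O(r^4)$. These orbits are Floquet stable for small $r$ if $c_2\operatorname{Re}\lambda'(c_H)>0$.

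Linearize (5.1) on the mode $v_{i-1}=\zeta v_i$, where $\zeta^3=1$. For large $x_0$, the eigenvalues in the half-plane $\operatorname{Re}\lambda\ge-\frac12\min(g,1)$ are the roots of
$$\lambda+g-c\zeta=\epsilon\chi(\lambda),\qquad\chi(\lambda)=N_v+\sum_j\frac{N_{y_j}\phi_j'(0)}{1+\tau_j(x_0)\lambda}.\tag{5.3}$$
The derivatives of $N$ are evaluated at $(0,\mathbf 1)$. Both $\chi$ and $\chi'$ are bounded on this half-plane, uniformly in $x_0$.

Take $c$ near $-2g$. By Rouché's theorem, the only roots are a simple conjugate pair $\lambda=-g+c\zeta+O(\epsilon)$, with $\zeta=\mathrm e^{\pm2\pi\mathrm i/3}$. They cross the imaginary axis at $c_H=-2g+O(\epsilon)$, with frequency $\sqrt3g+O(\epsilon)$ and
$$\operatorname{Re}\lambda'(c_H)=-\tfrac12+O(\epsilon).$$
By uniqueness, the bifurcating orbits have the symmetry of the critical mode, so they are $T/3$ waves.

Deleting $c\zeta$ from (5.3) gives the eigenvalues of a single node with fixed input. None lies in the half-plane. By continuity, the small bifurcating orbits are transversely Floquet stable.

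It remains to find the sign of $c_2$. Let the first harmonic of $v_i$ be $r(\mathrm e^{\mathrm i\Omega t}+\mathrm e^{-\mathrm i\Omega t})$, and take $\zeta=\mathrm e^{-2\pi\mathrm i/3}$. Given $v_i$, each gating equation is linear and has a unique periodic solution. Its Fourier coefficients are found, order by order in $v_i$, by dividing by $1+\mathrm ik\Omega\tau_j(x_0)$, where $k$ is the harmonic. So the quadratic and cubic coefficients in the expansion of $N(v_i,y_i)$ are bounded, and converge to those of $N_\infty(v_i)$ as $x_0\to\infty$.

For $k=0$ and $k=2$, the linear factors $\mathrm ik\Omega+g-c\zeta^k$ tend to $3g$ and $3\sqrt3g\,\mathrm i$ respectively. These harmonics of $v_i$ are therefore $O(\epsilon r^2)$, and they contribute only $O(\epsilon^2r^3)$ to the equation for the first harmonic. After division by $r$, that equation is
$$\mathrm i\Omega+g-c\zeta=\epsilon\chi(\mathrm i\Omega)+\epsilon r^2\big(\tfrac12N_\infty'''(0)+o(1)\big)+O(r^4).$$
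Here $o(1)$ refers to $x_0\to\infty$, and $O(r^4)$ to fixed $x_0$.

Let $\Omega_2$ be the coefficient of $r^2$ in $\Omega$. The terms of order $r^2$ give
$$\mathrm i\Omega_2(1-\epsilon\chi')-c_2\zeta=\epsilon\big(\tfrac12N_\infty'''(0)+o(1)\big).$$
Thus the real numbers $\Omega_2$ and $c_2$ are $O(\epsilon)$, and taking real parts gives
$$c_2=\epsilon\big(N_\infty'''(0)+o(1)\big).$$
By (5.2) this is negative for large $x_0$, so the waves are Floquet stable.

Each such wave persists, with its symmetry and both kinds of stability, for all nearby $(I,c)$. With Theorem 2.1, this proves Theorem 1.2(a) and (b).

### 5.3 Global Attraction

Argue by induction along the chain, as in Section 4.3, and mark the variables of the wave with a star. Below, $K,k,k_1,k_2$ are positive constants independent of $x_0$. Take the wave small enough that $|x^*-x_0|<1$ and $|\dot z_j^*|<\mathrm e^{-x_0}$. These are open conditions.

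Once its input is close to that of the wave, a chain node satisfies
$$\dot x=gx_0-\mathcal G(t)x+O(1).$$
Here $\mathcal G$ is the total conductance divided by $C$, and it lies between two fixed positive constants. So eventually $k_1x_0\le x\le k_2x_0$, whatever the initial state.

The differences in the gating variables satisfy
$$\tau_j(x)\frac d{dt}\Delta z_j=-\Delta z_j+[\bar z_j(x)-\bar z_j(x^*)]-[\tau_j(x)-\tau_j(x^*)]\dot z_j^* .$$
Hence $\limsup|\Delta z|\le K\mathrm e^{-kx_0}\limsup|\Delta x|$.

The voltage difference satisfies
$$\frac d{dt}\Delta x=-\mathcal G(t)\Delta x+O(x_0)\big(|\Delta z|+\mathrm e^{-kx_0}|\Delta x|\big)+o(1),$$
where the exponential term accounts for $M(x)-M(x^*)$. Therefore
$$\limsup|\Delta x|\le Kx_0\mathrm e^{-kx_0}\limsup|\Delta x| .$$
For large $x_0$ this forces $\Delta x\to0$, and then $\Delta z\to0$. This completes the proof of Theorem 1.2. ∎

## 6 Breaking Synchrony

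Theorem 3.3 does not require the network to be a lift. It therefore applies when the weights and currents along the chain differ from those of the CPG.

**Corollary 6.1.** *Under the hypotheses of Theorem 3.3, every $T$-periodic solution of the CPG extends to exactly one $T$-periodic solution of the whole network. This solution attracts all initial states of the chain exponentially.*

*Proof.* Let $\Psi$ be the time-$T$ map of the chain driven by the given CPG solution. By Theorem 3.3(b), $|\Psi^n(x)-\Psi^n(x')|$ decays geometrically for all $x,x'$. Taking $x'=\Psi(x)$ shows that $\Psi^n(x)$ converges to a fixed point. The same estimate shows that this fixed point is unique and attracts every $x'$. ∎

For example, take the neuron of Theorem 1.1 with $I=0$ and $c=-0.6$. Every chain weight can be multiplied by its own factor in $[-\frac43,\frac43]$, and all nodes still lock exactly to the period of the CPG. Within this range, the corollary explains the constancy of the period seen in the coupling experiments of [2].

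## 7 Conclusions

Transverse stability on average has a rigorous form for FitzHugh–Nagumo neurons. It involves only the means of $X^2$, $X^4$ and $\dot X^2$, and the network equations bound these in advance. This proves transverse Floquet stability at all four FitzHugh–Nagumo parameter sets of [2]. At three of them it proves synchronization from every initial state, in arbitrary feedforward lifts.

For all four standard models, stable propagation needs no special choice of intrinsic parameters. A suitable current and coupling strength always produce a stable wave, and the chain then reproduces it from any initial state.

Some questions remain open. Theorem 1.1 does not prove existence or stability of the wave within the CPG. For the other three models, Theorem 1.2 does not certify the particular pairs $(I,c)$ simulated in [2]. Finally, the constants multiplying our decay estimates may grow with the length of the chain, so large transients in very long chains are not excluded.
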